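\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\inc}{\mathit{in}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\iw}{\mathfrak{i}}
\newcommand{\jw}{\mathfrak{j}}
\newcommand{\hh}{\mathfrak{h}}

\title{A short proof of the theorem on holes in $I^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadratic forms, Witt indices, Chow groups, numerical equivalence,
Steenrod operations. {\em Mathematics Subject Classification:} 11E04; 14C25}

\begin{document}

\begin{abstract}
Let $I^n$ be the $n$-th power of the fundamental ideal in the Witt ring of a
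field of characteristic $\ne2$. By theorems of Karpenko and Vishik, the
dimensions of anisotropic forms in $I^n$, over all such fields, are the numbers
$2^{n+1}-2^i$ with $1\le i\le n+1$ and the even numbers $\ge2^{n+1}$. We give a
short proof. Cycles on powers of a quadric are taken modulo numerical equivalence
over the second field of its generic splitting tower. A descent lemma for these
classes then reduces the problem to a congruence between two polynomials in one
variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All fields in this paper have characteristic $\ne2$. For $n\ge1$, we say that a
quadratic form over a field $F$ lies in $I^n$ if its Witt class belongs to the
$n$-th power of the ideal of even-dimensional forms in $W(F)$. Arason and Pfister
\cite{AP} showed that a non-zero anisotropic form in $I^n$ has dimension at least
$2^n$. A second gap, from $2^n$ to $2^n+2^{n-1}$, was found by Pfister \cite{Pf}
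for $n=3$, by Hoffmann \cite{Ho} for $n=4$, and by Vishik \cite{Vi} in general.
Vishik conjectured the full list of gaps, and Karpenko proved the conjecture.

\begin{thm}[Karpenko \cite{Holes}]\label{main}
An anisotropic form in $I^n$ of dimension less than $2^{n+1}$ has dimension
$2^{n+1}-2^i$, where $1\le i\le n+1$.
\end{thm}

\begin{thm}[{Vishik, see \cite[\S7]{Holes}}]\label{converse}
Each of these numbers, and each even number $\ge2^{n+1}$, is the dimension of an
anisotropic form in $I^n$ over some extension of any given field.
\end{thm}

The proof of Theorem \ref{main} in \cite{Holes} starts with a structure theory
for rational cycles on the square of a quadric $X$. It then constructs a cycle on
$X^3$, describes an error term in that cycle, and computes case by case its
composition with a Steenrod operation of itself. Karpenko later used the same
method to prove an inequality between the $2$-adic orders of higher Witt indices,
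from which the theorem follows (\cite{Rel}; see also \cite[\S\S81--82]{EKM}).
Recently Lavrenov, Sechin and Zhykhovich \cite[\S5]{LSZ} obtained another proof,
in characteristic $0$, while computing the $J$-invariant of these forms by means
of Morava $K$-theory. For bilinear forms in characteristic $2$, Scully \cite{Sc}
has an elementary argument that is special to that characteristic.

Here we prove both theorems from the Arason--Pfister theorem and the textbook
facts listed in \S\ref{notation}. We need no classification of cycles on $X^2$,
no Grassmannians, and no cohomology theory other than Chow groups. The second gap
and the theorem on the values of the first Witt index are not used either. The
new step is Lemma \ref{descent}. With it, the computations of
\cite[\S\S5--6]{Holes} are replaced by the few lines that prove the congruence
\eqref{congruence}.

Several ingredients come from earlier work, although we supply their proofs.
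Lifting a cycle from $X^2_{F(X)}$ to $X^3$ and applying Steenrod operations to
the lift is Karpenko's idea. Lemma \ref{first} and Corollary \ref{rigid} are
versions of results of Vishik (see \cite{Vi} and \cite[\S4]{Holes}). Proposition
\ref{binary} is Vishik's theorem on binary motives \cite[thm.~6.1]{IV}, which
\cite{Holes} quotes; we prove it by a condensed form of the method of Karpenko
and Merkurjev \cite{KM}. The argument of \S\ref{possible} follows
\cite[\S7]{Holes}. Finally, discarding cycles that come from anisotropic
varieties is the principle of Vishik's isotropic Chow groups \cite{Iso}. Related
quotients of Chow rings are used for singular quadrics in \cite{Ult,SZ} and for
virtual Pfister neighbours in \cite{LSZ}.

\section{Notation and standard facts}\label{notation}

For $n=1$ both theorems are clear. We therefore assume that $n\ge2$ and that the
forms denoted by $\phi$ lie in $I^2$. Their non-zero anisotropic parts over field
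extensions then have dimension at least $4$.

Let $\phi$ be a non-zero anisotropic form over $F$ of dimension $N=2d+2$, and let
$X$ be its projective quadric, of dimension $2d$. Let
$F=F_0\subset F_1=F(X)\subset\dots\subset F_\hh$ be the generic splitting tower
\cite{Kn}; $\hh$ is the height of $\phi$. The {\em kernel} $\phi_q$ is the
anisotropic part of $\phi_{F_q}$, and $X_q$ is its quadric. We write $\jw_q$ for
the Witt index of $\phi_{F_q}$ and put $\iw_q=\jw_q-\jw_{q-1}$. The Witt index of
$\phi$ over any extension of $F$ is one of the $\jw_q$.

We write $\Ch$ for Chow groups modulo $2$, and $\deg$ for the degree modulo $2$
of the $0$-dimensional component. A bar denotes extension to an algebraically
closed field; the ring $\Ch(\bar X^k)$ does not change when that field is
enlarged. For an extension $K/F$, a class in $\Ch(\bar X^k)$ is
{\em $K$-rational} if it comes from $\Ch(X_K^k)$. ``Rational'' means
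$F$-rational. The image of a class $\alpha$ under a correspondence $\Gamma$ is
written $\Gamma(\alpha)$.

The following facts can be found in \cite{EKM}; (C) is due to Rost, and the
construction of the operation in (E) for Chow groups to Brosnan \cite{Br}.

\begin{enumerate}
\item[(A)]
The group $\Ch(\bar X)$ has a basis $h^i,l_i$ ($0\le i\le d$), where $h$ is the
hyperplane class and $l_i$ is the class of a linear subspace of dimension $i$.
One has $h^{d+1}=0$, $hl_i=l_{i-1}$, $\deg(h^il_j)=\delta_{ij}$ and
$\deg(h^ih^j)=0$. External products of these elements form a basis of
$\Ch(\bar X^k)$. The classes $h$ and
$$\Delta=\sum_{i=0}^d(h^i\times l_i+l_i\times h^i)$$
are rational; $\Delta$ is the diagonal up to a multiple of $h^d\times h^d$.

\item[(B)]
Every $0$-cycle on an anisotropic quadric has even degree (Springer). The class
$l_i$ is $K$-rational exactly when the Witt index of $\phi_K$ exceeds $i$.

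\item[(C)]
Suppose that $\phi_K$ has Witt index $r\le d$, and let $Y$ be the quadric of its
anisotropic part. Over $K$ there are correspondences
$\inc\colon Y\rightsquigarrow X$ and $\pr\colon X\rightsquigarrow Y$ such that
$\inc$ sends $h^i,l_i$ to $h^{i+r},l_{i+r}$, while $\pr$ sends these back and
kills $h^i,l_i$ for $i<r$.

\item[(D)]
Restriction to the generic fibre $\Ch(X\times X^k)\to\Ch(X^k_{F(X)})$ is onto.
Hence an $F_1$-rational class $\alpha$ on $X^k$ has a {\em lift}: a rational class
on $X\times X^k$ equal to $1\times\alpha$ plus terms whose first factor has
positive codimension. If $\alpha$ is homogeneous, we take the lift homogeneous.

\item[(E)]
On smooth projective varieties, the total Steenrod operation $S=\sum S^j$ is a
ring automorphism of $\Ch$ that commutes with pull-backs and field extensions.
Here $S^j$ raises codimension by $j$, $S^0$ is the identity, and
$S^j(\alpha)=\alpha^2$ if $\alpha$ has codimension $j$. If $c(T)$ is the total
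Chern class of the tangent bundle, then $\alpha\mapsto S(\alpha)c(T)^{-1}$
commutes with push-forwards. On a quadric of dimension $m$,
$$c(T)=(1+h)^{m+2},\quad S(h)=h+h^2,\quad S(l_i)=(1+h)^{m+1-i}\,l_i.$$
\end{enumerate}

\section{Strategy of proof}\label{strategy}

Fix an extension $K/F_1$, and let $r\ge1$ be the Witt index of $\phi_K$. A
$K$-rational class $\alpha$ on $X^k$ is {\em numerically trivial} if
$\deg(\alpha\alpha')=0$ for all $K$-rational $\alpha'$. Let $\Num_K(X^k)$ be the
graded ring of $K$-rational classes modulo numerically trivial ones. An element
of this ring is called {\em rational} if it is the image of an $F$-rational
class.

By the projection formula, $K$-rational correspondences act on these rings. So
does $S$. Indeed, any $K$-rational $\alpha'$ can be written as
$S(\alpha'')c(T)^{-1}$ with $\alpha''$ $K$-rational, and then
$\deg(S(\alpha)\alpha')=\deg(\alpha\alpha'')$ by (E).

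\begin{lemma}\label{basis}
The external products of the elements $h^i,l_i$ with $i<r$ form a basis of
$\Num_K(X^k)$. The image of a $K$-rational class is obtained by deleting all other
basis elements from its decomposition.
\end{lemma}

\begin{proof}
These products are $K$-rational by (B), and the degree pairing on their span is
non-degenerate by (A). If $r=d+1$, there is nothing to delete. Otherwise use (C).
Applying $\inc\circ\pr$ to one factor of a $K$-rational class extracts the terms
with index $\ge r$ in that factor. Their sum is $K$-rational. It is numerically
trivial, because its intersection numbers with $K$-rational classes are degrees
of $0$-cycles on $Y\times X_K^{k-1}$, and $Y$ is anisotropic. Subtract this sum,
and repeat for each factor.
\end{proof}

Let $x_j,\lambda_j\in\Num_K(X^k)$ be the pull-backs of $h$ and $l_{r-1}$ from the
$j$-th factor. By Lemma \ref{basis}, the square-free monomials in the $\lambda_j$
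form a basis of $\Num_K(X^k)$ over the ring
$$R=\FF[x_1,\dots,x_k]/(x_1^r,\dots,x_k^r).$$
All elements of $R$ are rational. The class $\lambda_j$ has codimension $N-r-1$,
and
\begin{equation}\label{steenrod}
S(x_j)=x_j+x_j^2,\qquad S(\lambda_j)=(1+x_j)^{N-r}\lambda_j.
\end{equation}
We call an element $\nu=f_1\lambda_1+\dots+f_k\lambda_k$ with $f_j\in R$
{\em linear}, and we put
$$\sigma(\nu)=f_1+\dots+f_k\in R.$$
The next lemma says that a single rational linear element with $\sigma\ne0$ forces
many classes to descend from $F_1$ to $F$.

\begin{lemma}\label{descent}
Let $k\ge2$, and suppose that $\sigma(\nu)\ne0$ for some rational linear
$\nu\in\Num_K(X^k)$. Then for every $F_1$-rational correspondence
$\Gamma\colon X^{k-1}\rightsquigarrow X^m$, the element
$\Gamma(h^{r-1}\times\dots\times h^{r-1})$ of $\Num_K(X^m)$ is rational.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is homogeneous. Multiplying it by a monomial, we may
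further assume that $\sigma(\nu)$ is the top monomial
$\omega=(x_1\cdots x_k)^{r-1}$ of $R$. Then $\nu$ is the sum of an odd number of
the elements $\omega\lambda_j$. In $\Num_K(X^2)$ we have
$$x_1^{r-1}\Delta=(x_1x_2)^{r-1}(\lambda_1+\lambda_2),$$
so each $\omega\lambda_1+\omega\lambda_j$ is rational. It follows that
$$\omega\lambda_1=l_0\times h^{r-1}\times\dots\times h^{r-1}$$
is rational. A lift of $\Gamma$ is a rational correspondence
$X\times X^{k-1}\rightsquigarrow X^m$. Since $l_0$ annihilates all classes of
positive codimension, this lift sends $\omega\lambda_1$ to
$\Gamma(h^{r-1}\times\dots\times h^{r-1})$.
\end{proof}

We apply the lemma twice, each time to show that $\sigma$ vanishes on rational
linear elements. For $K=F_1$ and $k=2$, a point of $X$ would otherwise descend to
$F$ (\S\ref{square}). For $K=F_2$ and $k=3$, the diagonal of $X_1$ would descend,
and this is impossible for the forms of Theorem \ref{main} (\S\ref{cube}). The
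equations $\sigma(\mu)=\sigma(S(\mu))=0$ for one element $\mu$ will then give
$\iw_2=2\iw_1$, and the theorem follows by induction (\S\ref{proof}).

\section{Cycles on $X^2$}\label{square}

Let $\gamma$ be a rational class on $X^2$ of dimension $2d+s$, where $s\ge0$. It
does not involve $l_d\times l_d$, for then $\gamma(h^d)$ would be $l_d$ or
$l_d+h^d$, contrary to (B). Terms $h^i\times h^j$ are rational, and we always
discard them. Thus
\begin{equation}\label{coefficients}
\gamma=\sum_{i=0}^{d-s}\big(u_i\,h^i\times l_{i+s}+v_i\,l_{i+s}\times h^i\big),
\qquad u_i,v_i\in\FF.
\end{equation}
We set $u_i=v_i=0$ for $i>d-s$. Transposition exchanges $u$ and $v$. For $q<\hh$,
the {\em projection} $(\pr\times\pr)(\gamma)$ of $\gamma$ to $X_q^2$ is an
$F_q$-rational class with the same $s$ and with coefficients
$u_{i+\jw_q},v_{i+\jw_q}$ ($i\ge0$).

The image of $\gamma$ in $\Num_K(X^2)$ is the linear element
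$$\sum_{i+j=r-1-s}x_1^ix_2^j\,(u_i\lambda_2+v_j\lambda_1).$$
Therefore
\begin{equation}\label{mirror}
\sigma(\gamma)=0\iff u_i=v_{r-1-s-i}\ \text{ for }0\le i<r-s.
\end{equation}

\begin{lemma}\label{first}
Put $a=\iw_1$.
\begin{enumerate}
\item Every rational class of dimension $2d$ on $X^2$ has $u_i=v_{a-1-i}$ for
$0\le i<a$.
\item There is a rational class $\pi$ of dimension $2d+a-1$ on $X^2$ with
$u_0=v_0=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K=F_1$, so that $r=a$. The $F_1$-rational correspondence
$l_{a-1}\times l_0$ sends $h^{a-1}$ to $l_0$, which is not rational in
$\Num_K(X)$ because its degree is odd. By Lemma \ref{descent}, the conditions
\eqref{mirror} hold for every $\gamma$. The case $s=0$ is (1). For (2), let $\pi$
be a lift of $l_{a-1}$. It has $u_0=1$, and the case $s=a-1$ gives $v_0=1$.
\end{proof}

\begin{prop}[Vishik]\label{binary}
If $1\times l_{a-1}+l_{a-1}\times1$ is rational, where $1\le a\le d+1$, then
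$N-a$ is a power of $2$.
\end{prop}

\begin{proof}
Let $Y\subset X$ be a subquadric of codimension $a-1$. It is anisotropic, of
dimension $m=N-a-1>0$. Restriction gives a class $\rho\in\Ch^m(Y^2)$ that becomes
$1\times l_0+l_0\times1$ on $\bar Y^2$. In this proof we work in the Chow groups
over $F$ themselves.

By (B), half the degree of the $0$-dimensional component is a well-defined map
$\delta\colon\Ch(Y^k)\to\FF$ for $k\ge1$. If two classes vanish on $\bar Y^k$,
their integral representatives become divisible by $2$ there, so $\delta$
vanishes on their product. Put
$$\eta(\alpha)=\delta\big(S(\alpha)c(T)^{-1}\big).$$
Then $\eta$ vanishes on such products too. By (E), it is preserved by
push-forward along projections between positive powers of $Y$. Let
$w=S^{-1}(c(T_Y))$; this is a polynomial in $h$ with constant term $1$.

The composition $\tau=\rho\circ\rho$ also becomes $1\times l_0+l_0\times1$ on
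$\bar Y^2$. So the square of an integral representative of $\tau$ has degree $2$
modulo $4$. With $\alpha=\rho(w)$ and $\alpha'=\rho^t(w)$, where $\rho^t$ is the
transpose, we get
$$1=\delta(\tau^2)=\delta(S(\tau))=\eta\big(\tau\cdot(w\times w)\big)
=\eta(\alpha\alpha').$$
For the last equality, push
$(\rho\times1)(1\times\rho)(w\times1\times w)\in\Ch(Y^3)$ forward to the two outer
factors, and to the middle factor.

Pushing $\rho\cdot(w\times1)$ forward to each factor gives
$\eta(\alpha)=\eta(w)$, and likewise $\eta(\alpha')=\eta(w)$. Both $\alpha$ and
$\alpha'$ become $1$ on $\bar Y$, so $\eta((\alpha-1)(\alpha'-1))=0$. Hence, in
$\FF$,
$$1=\eta(\alpha\alpha')=\eta(1)=\delta\big((1+h)^{-m-2}\big)=\binom{2m+1}{m}.$$
This means that $m$ and $m+1$ have no binary digit $1$ in common, that is, $m+1$
is a power of $2$.
\end{proof}

\section{Cycles on $X^3$}\label{cube}

When $\hh\ge2$, we put
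$$a=\iw_1,\qquad b=\iw_2,\qquad K=F_2,\qquad r=a+b,$$
and we write $\pi_1$ for the $F_1$-rational class on $X_1^2$ obtained by applying
Lemma \ref{first}(2) to $\phi_1$.

\begin{dfn}
A form $\phi$ of height $\ge2$ is {\em balanced} if $\sigma(\nu)=0$ for every
rational linear $\nu\in\Num_{F_2}(X^3)$.
\end{dfn}

\begin{prop}\label{key}
If $\phi$ is balanced, then for some $\epsilon\in\FF$ one has in $\FF[x]$
\begin{equation}\label{congruence}
(1+x)^{N-a-b}\equiv1+\epsilon\,(x+x^2)^a\pmod{x^{a+b}}.
\end{equation}
\end{prop}

\begin{proof}
The image of $(\inc\times\inc)(\pi_1)$ in $\Num_K(X^2)$ is
$h^a\times l_{r-1}+l_{r-1}\times h^a$. Lift $(\inc\times\inc)(\pi_1)$ to $X^3$.
The lift has codimension $a+(N-r-1)$. This is less than $2(N-r-1)$, since
$N-r-a=\dim\phi_1-b\ge2$. So its image in $\Num_K(X^3)$ involves no product of two
of the $\lambda_j$. After subtracting an element of $R$, we obtain a rational
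element
$$\mu=f_1\lambda_1+f_2\lambda_2+f_3\lambda_3,\qquad
f_2\equiv x_3^a,\quad f_3\equiv x_2^a\pmod{x_1}.$$
The equation $\sigma(\mu)=0$ gives $f_1\equiv x_2^a+x_3^a\pmod{x_1}$.

Put $g(x)=(x+x^2)^a$ and $p(x)=(1+x)^{N-r}-1$. By \eqref{steenrod}, the rational
element $S(\mu)$ is linear, and the equation $\sigma(S(\mu))=0$ reads, modulo
$x_1$,
$$g(x_2)p(x_3)+p(x_2)g(x_3)=0\quad\text{in }\FF[x_2,x_3]/(x_2^r,x_3^r).$$
Taking the coefficient of $x_2^a$, we find $p\equiv\epsilon g\pmod{x^r}$, where
$\epsilon$ is the coefficient of $x^a$ in $p$.
\end{proof}

It remains to show that the forms of Theorem \ref{main} are balanced. The next
lemma carries the induction.

\begin{lemma}\label{propagation}
Suppose that $\phi_q$ is balanced for $0\le q\le\hh-2$ (an empty condition if
$\hh=1$). If a rational class \eqref{coefficients} has $u_i=0$ for all $i<\iw_1$,
then $u_i=0$ for all $i$. The same holds for $v$.
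\end{lemma}

\begin{proof}
By transposition it suffices to treat $u$. Multiplication by $1\times h^s$ does
not change $u$, so let $s=0$. We may assume that $\hh\ge2$. Pulling $\gamma$ back
to $X^3$ shows that $\sigma(\gamma)=0$ for $K=F_2$. So for $0\le i<b$,
$$u_i=v_{a+b-1-i}=u_{a+i}.$$
The first equality is \eqref{mirror}; the second is Lemma \ref{first}(1) for the
projection of $\gamma$ to $X_1^2$. Thus each $u_i$ with $\jw_1\le i<\jw_2$ equals a
coefficient $u_{i'}$ with $i'<i$. The projection of $\gamma$ to $X_q^2$ gives the
same conclusion for $\jw_{q+1}\le i<\jw_{q+2}$. Since $\jw_\hh=d+1$, induction on
$i$ finishes the proof.
\end{proof}

As in \cite{Holes}, an anisotropic form in $I^n$ of dimension less than $2^{n+1}$
is called {\em small}. The kernels of a small form are small.

\begin{prop}\label{small}
Every small form of height $\ge2$ is balanced.
\end{prop}

\begin{proof}
Let $\phi$ be a counterexample of least height. Then Lemma \ref{propagation}
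applies to $\phi_1$, and Lemma \ref{descent} applies to $\phi$ with $K=F_2$ and
$k=3$.

The correspondence $\theta=\pi_1\circ\pr\colon X\rightsquigarrow X_1$ is
$F_1$-rational, and $\theta(h^{r-1})=\pi_1(h^{b-1})=1$. Define
$\Gamma\colon X^2\rightsquigarrow X^2$ over $F_1$ as $\theta\times\theta$,
followed by multiplication by the class $\Delta$ of $X_1$, followed by
$\inc\times\inc$. By Lemma \ref{descent}, the element
$$\Gamma(h^{r-1}\times h^{r-1})=\sum_{i=a}^d(h^i\times l_i+l_i\times h^i)$$
is rational in $\Num_K(X^2)$. Choose a rational representative of dimension $2d$
and add $\Delta$ to it. The resulting rational class $e$ has $u_i=v_i=1$ for
$i<a$, and $u_i=v_i=0$ for $a\le i<a+b$. Lemma \ref{propagation}, applied to its
projection to $X_1^2$, gives $u_i=v_i=0$ for all $i\ge a$. Hence
$$e=\sum_{i<a}(h^i\times l_i+l_i\times h^i)\quad\text{in }\Ch(\bar X^2).$$

As a correspondence, $e$ fixes $h^i,l_i$ for $i<a$ and kills the other basis
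elements. With $\pi$ from Lemma \ref{first}(2), the class
$(e\times e)(\pi)=1\times l_{a-1}+l_{a-1}\times1$ is therefore rational. By
Proposition \ref{binary}, $N-a$ is a power of $2$. This is impossible, because
the Arason--Pfister theorem gives
$$2^n\le\dim\phi_1=N-2a<N-a<2^{n+1}.\qedhere$$
\end{proof}

\begin{cor}\label{rigid}
The conclusion of Lemma \ref{propagation} holds for every non-zero small
form.\qed
\end{cor}

\section{Proof of Theorem \ref{main}}\label{proof}

We show by induction on $\hh$ that a small form $\phi$ of height $\hh$ satisfies
\begin{equation}\label{height}
\dim\phi=2^{n+1}-2^{n+1-\hh}.
\end{equation}
As $\dim\phi$ is even, this implies Theorem \ref{main}. It also gives the
dimensions of all kernels of $\phi$.

If $\hh=0$, then $\phi=0$. If $\hh=1$, then $\iw_1=d+1$, and the class of Lemma
\ref{first}(2) is $1\times l_d+l_d\times1$. By Proposition \ref{binary}, $N/2$ is
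a power of $2$. Since $2^n\le N<2^{n+1}$, we get $N=2^n$.

Let $\hh\ge2$, $a=\iw_1$ and $b=\iw_2$. The induction hypothesis for $\phi_1$ and
$\phi_2$ gives
$$b=2^{n+1-\hh},\qquad\dim\phi_1=2^{n+1}-2b,\qquad\dim\phi_2=2^{n+1}-4b.$$
From $N=\dim\phi_1+2a<2^{n+1}$ we get $a<b$. Now $N-a-b=\dim\phi_2+a+b$, and
$\dim\phi_2$ is divisible by $2b$, a power of $2$ that exceeds $a+b$. So
Propositions \ref{small} and \ref{key} yield
$$(1+x)^a(1+x^b)\equiv1+\epsilon\,x^a(1+x)^a\pmod{x^{a+b}}.$$
The terms of degree $\le a$ show that $\epsilon=1$ and $(1+x)^a=1+x^a$. The
congruence becomes
$$1+x^a+x^b\equiv1+x^a+x^{2a}\pmod{x^{a+b}}.$$
Thus $b=2a$ and $N=2^{n+1}-b$, which is \eqref{height}.\qed

\section{Possible dimensions}\label{possible}

We now prove Theorem \ref{converse}, using Vishik's example. Fix $m\ge2$. Adjoin
independent variables $t_j,t_{j1},\dots,t_{jn}$ ($1\le j\le m$) to the given
field, and consider the following form in $I^n$:
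$$\Phi=t_1P_1\perp\dots\perp t_mP_m,\qquad
P_j=\langle1,-t_{j1}\rangle\otimes\dots\otimes\langle1,-t_{jn}\rangle.$$
Let $\Sigma$ be the set of dimensions of the anisotropic parts of $\Phi$ over all
field extensions; these are the dimensions of its kernels. Since $m$ is arbitrary,
it suffices to show that $\Sigma$ contains all the numbers $2^{n+1}-2^i$ with
$1\le i\le n+1$ and all even numbers in $[2^{n+1},\,m2^n]$.

Over a rational function field, a diagonal form is anisotropic if its entries
are, up to sign, distinct square-free monomials in the variables. Adjoining
$\sqrt{t_{j1}}$ makes $P_j$ hyperbolic, so $\Sigma$ contains every multiple of
$2^n$ up to $m2^n$. Do this for all $j\ge3$, and also adjoin $\sqrt{t_1}$ and
$\sqrt{-t_2}$. The Witt class of $\Phi$ becomes that of $P_1\perp-P_2$, whose
anisotropic part has dimension $2^{n+1}-2$. So $\Phi$ has a kernel $\psi$ of that
dimension. By \eqref{height}, the kernels of $\psi$ realize all the numbers
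$2^{n+1}-2^i$, and $\iw_1(\psi)=1$.

Suppose that an even number in $[2^{n+1},\,m2^n]$ is missing from $\Sigma$. Let
$\phi$ be the smallest kernel of $\Phi$ with $N=\dim\phi>2^{n+1}$ and
$a=\iw_1(\phi)\ge2$. Then $N-2a\ge2^{n+1}$, and $\Sigma$ contains all even numbers
from $2^{n+1}-4$ to $N-2a$. In other words, if $t=(N-\dim\psi)/2$, then every
integer in $[a,\,t+1]$ is the Witt index of $\phi$ over some extension. Note that
$a<t<d$.

Let $u_i,v_i$ be the coefficients of the class $\pi$ of Lemma \ref{first}(2) for
$\phi$. For $0<i\le t$, choose an extension over which $\phi$ has Witt index
$j=\max(a,i+1)$. If $u_i\ne0$, then $\pi(l_i)=l_{i+a-1}$. This contradicts (B) over
that extension, because $i<j\le i+a-1$. So $u_1=\dots=u_t=0$. The projection of
$\pi$ to the square of the quadric of $\psi$ has coefficients $u_t,u_{t+1},\dots$,
and these all vanish by Corollary \ref{rigid}, since $\iw_1(\psi)=1$. The same
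argument applies to the transpose of $\pi$. Hence
$$\pi=1\times l_{a-1}+l_{a-1}\times1.$$

By Proposition \ref{binary}, $N-a$ is a power of $2$. It lies between $2^{n+1}$
and $m2^n$, so it is a multiple of $2^n$ and belongs to $\Sigma$. But $N-2a$ and
$N$ are consecutive elements of $\Sigma$. This contradiction proves Theorem
\ref{converse}.\qed

\end{document}
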